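\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\pf}{\noindent {\bf Proof. \hspace{2mm}}}
\newcommand{\ef}{\hfill $\Box$ \vskip 3mm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\vA}{{\mathcal A}}
\newcommand{\vC}{{\mathcal C}}
\newcommand{\vD}{{\mathcal D}}
\newcommand{\vE}{{\mathcal E}}
\newcommand{\vG}{{\mathcal G}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vK}{{\mathcal K}}
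\newcommand{\vO}{{\mathcal O}}
\newcommand{\vT}{{\mathcal T}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Resonances of the KFP operator in all dimensions]{Resonances of the Kramers-Fokker-Planck operator with exterior analytic forces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define resonances of the Kramers-Fokker-Planck operator in every dimension, for forces which are analytic in the radial variable outside a compact set, up to an exponentially decaying term. Wang treated exterior analytic forces in dimension one and showed that analytic distortion destroys subellipticity when $n\ge2$. We keep the operator unchanged and let it act on the sum of two weighted spaces, where the full global subelliptic estimate holds and resonances are discrete eigenvalues. Every angle of analyticity up to $\pi/2$ is allowed, and the force need only have continuous radial limits. The resolvent continues meromorphically between exponentially weighted spaces. For forces tending to zero, the part of the lower half-plane reached by this continuation is proved to be optimal.
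\end{abstract}

\maketitle

\section{Introduction}

The analytic dilation of Aguilar and Combes \cite{ac} turns the resonances of a Schr\"odinger operator into eigenvalues, provided the potential is analytic along whole rays. Exterior scaling and analytic distortion \cite{sim,hu} remove this restriction on any compact set, which makes the theory applicable to wells and barriers of arbitrary shape. The purpose of this work is to obtain the same freedom, in every dimension $n\ge1$, for the Kramers-Fokker-Planck (KFP) operator
\[
P=P_0+F(x)\cdot\na_v,\qquad P_0=H_0+v\cdot\na_x,\qquad H_0=-\Delta_v+\f14|v|^2-\f n2 .
\]
Here $(x,v)\in\bR^{2n}$, and $F=-\na V$ is the force derived from a real Lipschitz potential $V$.

Resonances of $P$ were introduced by X.~P.~Wang \cite{w2}, for forces which are $O(\w x^{-\rho})$, $\rho>0$, in a complex sector of half-angle $a\le\f\pi4$. He defines them by dilation when $V$ is globally dilation-analytic, and by distortion when $n=1$ and $V$ is analytic outside a compact set. The restriction to $n=1$ is inherent in the second method: for $n\ge2$, $H_0$ is not relatively bounded with respect to the distorted operator \cite[Proposition 4.2]{w2}. In the subsequent paper \cite{w3} he also uses a deformation in the frequency variable, for potentials which are holomorphic in a complex neighbourhood of the whole of $\bR^n$. Thus for $n\ge2$ these definitions do not cover, for instance, a Coulomb tail attached to a non-analytic well.

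We make the following assumption, with parameters $a\in\,]0,\f\pi2]$ and $b\in\,]0,+\infty]$. For some $r_0>0$,
\be\label{ass}
F(r\omega)=F_\infty(\omega)+F_{\rm an}(r,\omega)+F_{\rm exp}(r\omega),\qquad r>r_0,\ \omega\in\bS^{n-1},
\ee
almost everywhere, where
\begin{itemize}
\item $F_\infty:\bS^{n-1}\to\bR^n$ is continuous;
\item $F_{\rm an}$ is measurable in $\omega$ and holomorphic in $r$ for $|r|>r_0$, $|\arg r|<a$; for each $a'<a$, it is bounded and tends to $0$ as $|r|\to\infty$, uniformly in $|\arg r|\le a'$ and in $\omega$;
\item $F_{\rm exp}(x)=O(e^{-2\beta|x|})$ for every $\beta<b$.
\end{itemize}
No rate of convergence and no angular analyticity are required. Both sets of hypotheses of \cite{w2} imply (\ref{ass}) with $F_\infty=0$ and $b=\infty$. A Lipschitz potential which for large $|x|$ equals $|x|/\ln|x|$, or $|x|^\gamma h(x/|x|)$ with $\gamma\le1$ and $h\in C^1(\bS^{n-1})$, satisfies (\ref{ass}) with $a=\f\pi2$ and $b=\infty$. The set of thresholds is
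\[
\vT=\Big\{k+\f14|F_\infty(\omega)|^2,\ k\in\bN,\ \omega\in\bS^{n-1}\Big\},
\]
and a \emph{gap} is a bounded component $]E,E'[$ of $\bR\setminus\vT$. When $F_\infty=0$, the gaps are the intervals $]k,k+1[$.

Our main result is the following. For $0<\varphi<a$ and $0<\beta<b$ we construct a Hilbert space $X$, independent of $V$, with
\[
e^{-\beta|x|}L^2\subset X\subset e^{\beta|x|}L^2,
\]
on which the differential operator $P$ itself satisfies the global subelliptic estimate
\[
\|(H_0+s)u\|_X+\|v\cdot\na_xu\|_X+\|u\|_{X^{2/3}}\le C\|(P+s)u\|_X
\]
for large $s$ (Theorem \ref{th-sub}). The third norm measures $\f23$ of a derivative in $x$. The spectrum of $P$ on $X$ is discrete in
\be\label{Omega}
\Omega=\{\Im z>-2\beta^2\cot\varphi\}\setminus\Sigma_\varphi,\qquad \Sigma_\varphi=\vT+e^{-2i\varphi}[0,+\infty[
\ee
(Theorem \ref{th-fred}). As a consequence, the cut-off resolvent of $P$ continues meromorphically from the upper half-plane, through each gap $]E,E'[$, to
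\be\label{Lambda}
\Lambda_E(a,b)=\{E+\lambda^2,\ -a<\arg\lambda<0,\ \Im\lambda>-b\}
\ee
(Theorem \ref{th-cont}). For $a=\f\pi2$ and $b=\infty$ this is the entire lower half-plane. The poles agree, with multiplicities, with the resonances of \cite{w2} whenever those are defined (Proposition \ref{prop-agree}). Finally, for $F_\infty=0$ the region (\ref{Lambda}) cannot be enlarged within the lower half-plane, whatever $n$, $a$, $b$ and the gap (Theorem \ref{th-opt}).

The idea of changing the space rather than the operator goes back to Helffer and Sj\"ostrand \cite{hs}, and Hardy spaces in a sector were used in scattering theory by van Winter \cite{vw}. For Schr\"odinger operators, analytic and exponentially decaying potentials have been treated together by distortion in momentum space \cite{sig,cy,na} and by perturbation arguments \cite{bs,gz}. In particular, the analogue of (\ref{Lambda}) on the half-line appears in the work of Galkowski and Zworski \cite{gz}. Our space $X$ is the \emph{sum} of a weighted Hardy space, on which only the global dilation is used, and of a space of exponentially decaying functions, which are not deformed at all. Hence there is no transition region, which is where subellipticity is lost in \cite{w2}. The two summands fit together for the following reason. After conjugation by an exponential weight, the obstruction to the Fredholm property lies at a single radial frequency, and functions with bounded radial frequencies are analytic in $|x|$.

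Section 2 contains the construction of $X$ and the subelliptic estimate. In Section 3 we prove the Fredholm property, continue the resolvent and define resonances. Optimality is the subject of Section 4.

\medskip
Notation. We write $\vH=L^2(\bR^{2n})$, with norm $\|\cdot\|$ and scalar product $\w{\cdot,\cdot}$ antilinear on the left, and
\[
\vD=\{u\in\vH,\ H_0u\in\vH,\ v\cdot\na_xu\in\vH\},
\]
with the graph norm. $R(z)$ and $R_0(z)$ are the resolvents in $\vH$ of $P$ and $P_0$, both with domain $\vD$. We set $\hat x=x/|x|$, $D=-i\na$, $\bN=\{0,1,\dots\}$, $\bC_+=\{\Im z>0\}$ and $(Su)(x,v)=u(x,-v)$. The $\psi_\alpha$, $\alpha\in\bN^n$, are the normalized Hermite functions, so that $H_0\psi_\alpha=|\alpha|\psi_\alpha$.

\section{Global subelliptic estimates in a sum of weighted spaces}

Let $P_0(\theta)=H_0+e^{-\theta}v\cdot\na_x$. We start from the following result of Wang \cite[Theorem 2.1 and Corollary 2.4]{w2}. For $0<\phi_0<\f\pi2$ there are $C,s_0>0$ such that, for $\phi\in[-\phi_0,\phi_0]$ and $s\ge s_0$, the operator $P_0(i\phi)+s:\vD\to\vH$ is bijective and
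\be\label{wang}
\|(H_0+s)u\|+\|v\cdot\na_xu\|+\|\w{D_x}^{\f23}u\|\le C\|(P_0(i\phi)+s)u\|,\qquad u\in\vD.
\ee
The same estimate holds in $L^2(\bR^n_v)$, uniformly in $\xi\in\bR^n$, when $D_x$ is replaced by $\xi$.

By a \emph{lower order term} we mean an operator $L=p_0(x)+p(x)\cdot v+q(x)\cdot\na_v$ with bounded measurable complex coefficients. Since $\|vu\|^2+\|\na_vu\|^2\le C\|u\|\,\|(H_0+1)u\|$, one has the following facts.
\begin{enumerate}
\item[(i)] $\|Lu\|\le Cs^{-\f12}\|(H_0+s)u\|$ for $s\ge1$. Hence the bijectivity and (\ref{wang}) remain true for $P_0(i\phi)+L$, with constants depending only on $\phi_0$ and on a bound for the coefficients.
\item[(ii)] If the coefficients tend to $0$ at infinity, then $L:\vD\to\vH$ is compact. Indeed, $\one_{\{|x|\le R\}}:\vD\to\vH$ is compact by (\ref{wang}) and Rellich's theorem.
\item[(iii)] Bounded Lipschitz functions of $x$ are bounded multipliers of $\vD$, and $e^{-\mu|x|}Pe^{\mu|x|}=P+\mu\,v\cdot\hat x$ on $\vD$ for $\mu\in\bC$.
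\end{enumerate}
Set
\be\label{Q}
P_\infty=P_0+F_\infty(\hat x)\cdot\na_v,\qquad Q(\mu,\theta)=P_0(\theta)+F_\infty(\hat x)\cdot\na_v+\mu\,v\cdot\hat x .
\ee

From now on we fix $\varphi\in\,]0,a[$ and $\beta\in\,]0,b[$, and put
\be\label{c}
c=\beta(1+i\cot\varphi)=i\kappa e^{-i\varphi},\qquad \kappa=\f{\beta}{\sin\varphi}.
\ee
Then $\Re c=\beta$, and $\Re(cr)\ge0$ for $0\le\arg r\le\varphi$.

Let $U_\theta u(x,v)=e^{\f{n\theta}2}u(e^\theta x,v)$, $\theta\in\bR$, be the unitary group of dilations. For complex $\theta$, define $U_\theta$ by the spectral theorem. In particular $U_{i\varphi}$ is self-adjoint, with inverse $U_{-i\varphi}$. Let $\vA$ be the domain of $U_{i\varphi}$, with the norm $(\|u\|^2+\|U_{i\varphi}u\|^2)^{\f12}$. As is well known, $u\in\vA$ if and only if $\theta\mapsto U_\theta u$ has an $\vH$-valued continuous extension to the strip $0\le\Im\theta\le\varphi$, holomorphic in its interior. Therefore, if $m(r,\omega)$ is bounded for $0\le\arg r\le\varphi$, holomorphic in $r$ in a larger open sector and measurable in $\omega$, then $m(|x|,\hat x)$ is a bounded multiplier of $\vA$, and
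\be\label{mult}
U_\theta(mu)=m(e^\theta|x|,\hat x)\,U_\theta u .
\ee
Let $\vA_1=\{u\in\vA,\ H_0u\in\vA,\ v\cdot\na_xu\in\vA\}$, with the graph norm. The identities $U_\theta H_0u=H_0U_\theta u$ and $U_\theta(v\cdot\na_xu)=e^{-\theta}v\cdot\na_xU_\theta u$ extend to the strip by analytic continuation, in the sense of distributions. So $u\in\vA_1$ if and only if the extension above exists with values in $\vD$, and
\[
\|u\|_{\vA_1}^2=\|u\|_\vD^2+\|U_{i\varphi}u\|_\vD^2 .
\]
In the same way $v_j$, $\partial_{v_j}$ and $|D_x|^{\f23}$ map $\vA_1$ into $\vA$, and commute with $U_{i\varphi}$ up to factors of modulus one.

We now define
\be\label{X}
X=X_{\varphi,\beta}=e^{c|x|}\vA+e^{-c|x|}\vH ,
\ee
where $\|u\|_X^2$ is the infimum of $\|u_1\|_\vA^2+\|u_2\|^2$ over all decompositions $u=e^{c|x|}u_1+e^{-c|x|}u_2$. This is the quotient of $\vA\oplus\vH$ by the kernel of a bounded map into $e^{\beta|x|}\vH$. Hence $X$ is a Hilbert space, with continuous inclusions
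\be\label{incl}
e^{-\beta|x|}\vH\subset X\subset e^{\beta|x|}\vH .
\ee
The first inclusion is dense. Indeed, if $u_1\in\vA$ and $1<p<\f\pi{2\varphi}$, then $e^{-\ep|x|^p}u_1\to u_1$ in $\vA$ as $\ep\to0^+$ by (\ref{mult}), and $e^{c|x|}e^{-\ep|x|^p}u_1\in e^{-\beta|x|}\vH$.

The space $X^{2/3}$ is defined as in (\ref{X}), with $\vA$ and $\vH$ replaced by the domains of $|D_x|^{\f23}$ in $\vA$ and in $\vH$. Its norm controls $\|\w{D_x}^{\f23}(\chi u)\|$ for every $\chi\in C_0^\infty(\bR^n_x)$. Finally, let
\[
Y=\{u\in X,\ H_0u\in X,\ v\cdot\na_xu\in X\},
\]
with the graph norm.

\begin{theorem}\label{th-sub}
Let $n\ge1$ and assume (\ref{ass}). Then $P:Y\to X$ is bounded. There exist $C,s_1>0$ such that, for $s\ge s_1$, the operator $P+s:Y\to X$ is bijective and
\be\label{subX}
\|(H_0+s)u\|_X+\|v\cdot\na_xu\|_X+\|u\|_{X^{2/3}}\le C\|(P+s)u\|_X,\qquad u\in Y.
\ee
In particular, $P$ with domain $Y$ is a closed operator $P_X$ in $X$. Moreover,
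\be\label{Y}
Y=e^{c|x|}\vA_1+e^{-c|x|}\vD\subset e^{c|x|}\vD,
\ee
and $(P_X+s)^{-1}f=R(-s)f$ for $f\in e^{-\beta|x|}\vH$ and $s\ge s_1$.
\end{theorem}

We first transfer the lack of analyticity on a compact set to the exponentially decaying part of the force.

\begin{lemma}\label{lem-split}
Let $\varphi<a'<a$ and $\beta<\beta'<b$. Then
\[
F(x)=F_\infty(\hat x)+F_1(|x|,\hat x)+F_2(x)\quad\mbox{a.e. in }\bR^n,
\]
where $|F_2(x)|\le Ce^{-2\beta'|x|}$, and $F_1(r,\omega)$ is bounded, is holomorphic in $r$ in the whole sector $\Gamma=\{r\ne0,\ |\arg r|<a'\}$, and tends uniformly to $0$ as $|r|\to\infty$.
\end{lemma}
\pf Take $\chi\in C^\infty(\bC)$, equal to $0$ for $|r|\le r_0+1$ and to $1$ for $|r|\ge r_0+2$. The function
\[
h(r,\omega)=\f1\pi\int_\Gamma\f{e^{2\beta'\zeta}F_{\rm an}(\zeta,\omega)\,\overline\partial\chi(\zeta)}{r-\zeta}\,d\Re\zeta\,d\Im\zeta
\]
is the Cauchy transform of a bounded function with bounded support. It is bounded, and $\overline\partial h=e^{2\beta'r}F_{\rm an}\overline\partial\chi$ in $\Gamma$. Thus $F_1=\chi F_{\rm an}-e^{-2\beta'r}h$ is holomorphic in $\Gamma$. It is bounded and tends to $0$ because $a'<\f\pi2$. The remainder $F_2$ is bounded, and equals $F_{\rm exp}+e^{-2\beta'|x|}h$ for $|x|\ge r_0+2$.
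\ef

{\bf \noindent Proof of Theorem \ref{th-sub}.} Let $Y_0=e^{c|x|}\vA_1+e^{-c|x|}\vD$, with the quotient norm. The operators
\[
T(\theta)=Q(c,\theta)+F_1(e^\theta|x|,\hat x)\cdot\na_v:\vD\to\vH
\]
depend holomorphically on $\theta$ for $|\Im\theta|<a'$, and $T(\theta+t)=U_tT(\theta)U_{-t}$ for real $t$. Hence $T(0)$ maps $\vA_1$ into $\vA$, and $U_\theta T(0)u=T(\theta)U_\theta u$ in the strip. By (i), $T(\theta)+s$ is invertible in the whole strip for $s$ large. If $f_1\in\vA$, then $(T(\theta)+s)^{-1}U_\theta f_1$ is a $\vD$-valued extension of $U_\theta(T(0)+s)^{-1}f_1$. Therefore
\be\label{isoA}
T(0)+s:\vA_1\to\vA\quad\mbox{is bijective.}
\ee
Applying (i) at $\theta=0$ and at $\theta=i\varphi$, we also get, for $u_1\in\vA_1$,
\be\label{subA}
\|(H_0+s)u_1\|_\vA+\|u_1\|_{\vA_1}+\||D_x|^{\f23}u_1\|_\vA\le C\|(T(0)+s)u_1\|_\vA .
\ee

For $u=e^{c|x|}u_1+e^{-c|x|}u_2$ with $u_1\in\vA_1$ and $u_2\in\vD$, one has
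\begin{align}
(P+s)u&=e^{c|x|}(T(0)+s)u_1\nonumber\\
&\quad+e^{-c|x|}\left((P-c\,v\cdot\hat x+s)u_2+e^{2c|x|}F_2\cdot\na_vu_1\right),\label{triang}\\
v\cdot\na_xu&=e^{c|x|}(v\cdot\na_x+c\,v\cdot\hat x)u_1+e^{-c|x|}(v\cdot\na_x-c\,v\cdot\hat x)u_2,\nonumber
\end{align}
and $H_0$ commutes with the weights. Since $e^{2c|x|}F_2$ is bounded, $P:Y_0\to X$ is bounded, and $Y_0\subset Y$ continuously. Given $f=e^{c|x|}f_1+e^{-c|x|}f_2\in X$, define
\[
u_1=(T(0)+s)^{-1}f_1,\qquad u_2=(P-c\,v\cdot\hat x+s)^{-1}\left(f_2-e^{2c|x|}F_2\cdot\na_vu_1\right).
\]
The corresponding $u\in Y_0$ solves $(P+s)u=f$. By (\ref{subA}) and (i), the left-hand side of (\ref{subX}) is at most $C(\|f_1\|_\vA+\|f_2\|)$. If $f_1=0$, then $u\in e^{-c|x|}\vD\subset\vD$, so that $u=R(-s)f$.

By (\ref{incl}) and the product rule, $Y\subset e^{c|x|}\vD$. On the latter space $P+s$ is injective for $s$ large, by (i) and (iii). Now let $u\in Y$. Then $(P_0+s)u\in X$, and the construction above with $F=0$ gives $u'\in Y_0$ with $(P_0+s)(u-u')=0$. Hence $u=u'$. Thus $Y=Y_0$, with equivalent norms by the open mapping theorem, and all the assertions follow.
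\ef

\section{Resonances in arbitrary dimension}

The open set $\Omega$ of (\ref{Omega}) contains $\bC_+$ and $]-\infty,0[$. It is connected, because for $z\in\Omega$ the half-line $z-e^{-2i\varphi}[0,+\infty[$ stays in $\Omega$ and meets $\bC_+$.

\begin{theorem}\label{th-fred}
Let $n\ge1$ and assume (\ref{ass}). For every $z\in\Omega$, the operator $P-z:Y\to X$ is Fredholm of index zero. The spectrum of $P_X$ in $\Omega$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{theorem}

We shall use three standard facts on bounded operators between Hilbert spaces (see \cite[Section IV.5]{k}). An operator $T$ has closed range and finite-dimensional kernel if $u_j\rightharpoonup0$ and $Tu_j\to0$ together imply $u_j\to0$. A range of finite codimension is closed. The index of a continuous family of semi-Fredholm operators is locally constant.

To speak of radial frequencies, let $\vK=L^2(\bS^{n-1}\times\bR^n_v)$ and define the isometry
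\[
J:\vH\to L^2(\bR;\vK),\qquad (Ju)(r)=\one_{\{r>0\}}\,r^{\f{n-1}2}u(r\omega,v).
\]
The spectral projections of $D_r=-i\partial_r$ in $L^2(\bR;\vK)$ are denoted by $\one_I(D_r)$.

\begin{lemma}\label{lem-conc}
Let $\phi\in\,]-\f\pi2,\f\pi2[$, $\mu,z\in\bC$ and
\[
\vC(\mu,\phi,z)=\Big\{(\omega,\xi)\in\bS^{n-1}\times\bR^n,\ z-(e^{-i\phi}\xi-i\mu\omega)^2-\f14|F_\infty(\omega)|^2\in\bN\Big\},
\]
where $\zeta^2=\sum_j\zeta_j^2$. Let $u_j\rightharpoonup0$ in $\vD$ and $(Q(\mu,i\phi)-z)u_j\to0$ in $\vH$.
\begin{enumerate}
\item[(a)] If $\omega\cdot\xi$ is equal to a constant $\rho$ on $\vC(\mu,\phi,z)$, then $\one_{\bR\setminus I}(D_r)Ju_j\to0$ for every interval $I$ containing $\rho$ in its interior.
\item[(b)] If $\vC(\mu,\phi,z)$ is empty, then $u_j\to0$ in $\vD$.
\end{enumerate}
\end{lemma}
\pf Write $Q=Q(\mu,i\phi)$. In case (b), we may apply (a) with two disjoint intervals. This gives $u_j\to0$ in $\vH$, hence in $\vD$ by (i). So we only prove (a).

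We first regularize the sequence. Let $\eta\in C_0^\infty(\bR^n)$ have integral one, let $\eta_h=h^{-n}\eta(\cdot/h)$, and let $\chi_0\in C^\infty(\bR^n)$ vanish near $0$ and equal $1$ near infinity. Put $u_j^h=\chi_0\,(\eta_h*u_j)$, the convolution being in $x$. By (\ref{wang}) and (ii),
\[
\limsup_{j\to\infty}\|u_j-u_j^h\|\le Ch^{\f23}.
\]
Fix $h$. The convolution commutes with $P_0(i\phi)$. If $m$ is continuous on the sphere, Young's inequality gives $\|[m(\hat x),\eta_h*]g\|\le\|\delta(x)g\|$ for some bounded function $\delta$ tending to $0$ at infinity. Also $[Q,\chi_0]=e^{-i\phi}v\cdot\na\chi_0$. Hence $(Q-z)u_j^h\to0$ by (ii). It is enough to prove (a) for $u_j^h$. We may thus assume that the $u_j$ vanish in a fixed neighbourhood of $x=0$, and that $\partial_x^\alpha u_j\rightharpoonup0$ in $\vD$ for $|\alpha|\le2$.

Next we freeze the direction. For $\zeta\in\bC^n$ and $p\in\bR^n$, the operator
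\[
B(\zeta,p)=H_0+iv\cdot\zeta+p\cdot\na_v
\]
has compact resolvent in $L^2(\bR^n_v)$. Completing the squares, one sees that $e^{-p\cdot v/2}\psi_\alpha(v+2i\zeta)$ is an eigenfunction of the transposed operator $B(\zeta,-p)$, with eigenvalue $|\alpha|+\zeta^2+\f14|p|^2$. These functions span the polynomial multiples of a Gaussian, which are dense. Therefore
\[
\sigma(B(\zeta,p))\subset\bN+\zeta^2+\f14|p|^2 .
\]
Let $Q_\omega$ be obtained from $Q$ by replacing $\hat x$ with a fixed $\omega\in\bS^{n-1}$. It is the Fourier multiplier with symbol $B(e^{-i\phi}\xi-i\mu\omega,F_\infty(\omega))$. For $\ep>0$, the set $\{(\omega,\xi),\ |\omega\cdot\xi-\rho|\ge\ep\w\xi^2\}$ is compact and does not meet $\vC(\mu,\phi,z)$. On this set the symbol of $Q_\omega-z$ has a uniformly bounded inverse. By Plancherel's formula,
\be\label{frozen}
\|(\omega\cdot D_x-\rho)g\|\le C_\ep\|(Q_\omega-z)g\|+\ep\|(1-\Delta_x)g\|,
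\ee
uniformly in $\omega$, for $g\in\vD$ with $\Delta_xg\in\vH$.

Let $\chi\in C_0^\infty(\{|x|<1\})$ be real with $\int\chi^2=1$. For $\ell\ge1$ set $\chi_y(x)=\ell^{-\f n2}\chi(\f{x-y}\ell)$, so that $\int\chi_y(x)^2dy=1$. On the support of $\chi_y$,
\[
|\hat x-\hat y|+|F_\infty(\hat x)-F_\infty(\hat y)|\le\delta_\ell(x),
\]
where $\delta_\ell$ is bounded, independent of $y$, and tends to $0$ at infinity. One has
\begin{align*}
(\hat y\cdot D_x-\rho)\chi_yu_j&=\chi_y(\hat x\cdot D_x-\rho)u_j+(\hat y\cdot D_x\chi_y)u_j+\chi_y(\hat y-\hat x)\cdot D_xu_j,\\
(Q_{\hat y}-z)\chi_yu_j&=\chi_y(Q-z)u_j+e^{-i\phi}(v\cdot\na_x\chi_y)u_j+\chi_y(Q_{\hat y}-Q)u_j .
\end{align*}
In each line, and in the norm of $L^2(\bR^n_y;\vH)$, the second term is $O(\ell^{-1})$ uniformly in $j$, and the third one tends to $0$ as $j\to\infty$ by (ii). In the same norm, $(1-\Delta_x)\chi_yu_j$ is bounded uniformly in $j$ and $\ell$. Using (\ref{frozen}) with $g=\chi_yu_j$ and $\omega=\hat y$, we obtain
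\[
\limsup_{j\to\infty}\|(\hat x\cdot D_x-\rho)u_j\|\le C(1+C_\ep)\ell^{-1}+C\ep .
\]
Let $\ell\to\infty$ and then $\ep\to0$. Since also $|x|^{-1}u_j\to0$ by (ii),
\[
(D_r-\rho)Ju_j=J\Big(\hat x\cdot D_x-\rho-\f{i(n-1)}{2|x|}\Big)u_j\to0,
\]
which implies (a).
\ef

\begin{lemma}\label{lem-hardy}
Let $I=[\rho_1,\rho_2]$ with $0<\rho_1<\rho_2<\infty$. Then $J^*\one_I(D_r)$ maps $L^2(\bR;\vK)$ into $\vA$, and
\be\label{hardy}
\|\one_{-I}(D_r)Ju\|\le C_I\|U_{i\varphi}u\|,\qquad u\in\vA.
\ee
\end{lemma}
\pf Let $g$ have a smooth Fourier transform supported in $\pm I$. Then $g$ is entire and rapidly decreasing in $\{\pm\Im r\ge0\}$. For real $\theta$ one has $U_\theta J^*g=J^*\big(e^{\f\theta2}g(e^\theta\cdot)\big)$, where $J^*$ only involves values at $r>0$. It follows that $J^*g$ lies in the domain of $U_{\pm i\varphi}$, and that the same formula holds for $\theta=\pm i\varphi$. Fourier inversion and the Cauchy-Schwarz inequality give $\|g(e^{\pm i\varphi}r)\|_\vK\le Ce^{-\rho_1r\sin\varphi}\|g\|$ for $r>0$, so that
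\[
\|U_{\pm i\varphi}J^*g\|\le C_I\|g\| .
\]
As $U_{\pm i\varphi}$ is closed, this extends to the whole range of $\one_{\pm I}(D_r)$. The upper sign gives the first assertion. The lower sign gives (\ref{hardy}), because $\w{g,Ju}=\w{U_{-i\varphi}J^*g,U_{i\varphi}u}$.
\ef

{\bf \noindent Proof of Theorem \ref{th-fred}.} By (ii) and (\ref{mult}), the operator $F_1\cdot\na_v:\vA_1\to\vA$ is compact. So are $(F_1+F_2)\cdot\na_v$ and $e^{2c|x|}F_2\cdot\na_v$ from $\vD$ to $\vH$. By (\ref{Y}) and (\ref{triang}), $P-P_\infty:Y\to X$ is compact, and it suffices to study $P_\infty-z$. Let $z\in\Omega$. Then
\[
\tau:=\beta\cot\varphi+\f{\Im z}{2\beta}>0 .
\]
Put $I=[\f\tau2,2\tau]$. By (\ref{c}), $-ic=\beta\cot\varphi-i\beta=\kappa e^{-i\varphi}$, whence
\begin{align*}
(e^{-i\varphi}\xi-ic\omega)^2&=e^{-2i\varphi}|\xi+\kappa\omega|^2,\\
\Im\left((\xi-ic\omega)^2\right)&=-2\beta(\omega\cdot\xi+\beta\cot\varphi),\\
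\Im\left((\xi-i\bar c\omega)^2\right)&=-2\beta(\omega\cdot\xi-\beta\cot\varphi).
\end{align*}
Since $z\notin\Sigma_\varphi$, these formulas show that
\be\label{char}
\vC(c,\varphi,z)=\emptyset,\qquad \omega\cdot\xi=-\tau\mbox{ on }\vC(c,0,z),\qquad \omega\cdot\xi=\tau\mbox{ on }\vC(\bar c,0,\bar z).
\ee

First, we show that $Q(c,0)-z:\vA_1\to\vA$ is Fredholm. Let $u_j\rightharpoonup0$ in $\vA_1$ and $(Q(c,0)-z)u_j\to0$ in $\vA$. Then $U_{i\varphi}u_j\rightharpoonup0$ in $\vD$ and $(Q(c,i\varphi)-z)U_{i\varphi}u_j\to0$. By Lemma \ref{lem-conc}(b), $U_{i\varphi}u_j\to0$ in $\vD$, and (\ref{hardy}) gives $\one_{-I}(D_r)Ju_j\to0$. On the other hand, $\one_{\bR\setminus(-I)}(D_r)Ju_j\to0$ by Lemma \ref{lem-conc}(a) and (\ref{char}). Thus $u_j\to0$ in $\vH$, hence in $\vD$ by (i), hence in $\vA_1$. This proves that the operator is semi-Fredholm for all $z$ in the connected set $\Omega$. For $z=-s$ with $s$ large it is invertible, by (\ref{isoA}) with $F_1=0$. Its index is therefore zero. In particular,
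\be\label{step1}
(P_\infty-z)\,e^{c|x|}\vA_1\quad\mbox{has finite codimension in }e^{c|x|}\vA .
\ee

Next, consider the closed, densely defined operator from $\vH\oplus L^2(\bR;\vK)$ to $\vH$ given by
\[
T(u,g)=(Q(-c,0)-z)u+J^*\one_I(D_r)g,\qquad u\in\vD .
\]
The adjoint of $Q(-c,0)$ is its formal adjoint $SQ(\bar c,0)S$ with domain $\vD$, because both operators become bijections from $\vD$ to $\vH$ after adding a large constant. Hence
\[
T^*f=\left(S(Q(\bar c,0)-\bar z)Sf,\ \one_I(D_r)Jf\right),\qquad f\in\vD .
\]
Let $f_j\rightharpoonup0$ in $\vD$ and $T^*f_j\to0$. Then $\one_I(D_r)Jf_j\to0$. Lemma \ref{lem-conc}(a), applied to $Sf_j$, and (\ref{char}) give $\one_{\bR\setminus I}(D_r)Jf_j\to0$. So $f_j\to0$ in $\vH$, and in $\vD$ by (i). Thus $T^*$ has closed range and finite-dimensional kernel. By the closed range theorem, $\vH={\rm Ran}\,T\oplus\ker T^*$. Now
\[
e^{-c|x|}T(u,g)=(P_\infty-z)(e^{-c|x|}u)+e^{c|x|}\left(e^{-2c|x|}J^*\one_I(D_r)g\right).
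\]
The last term belongs to $e^{c|x|}\vA$, by Lemma \ref{lem-hardy} and by (\ref{mult}) with $m=e^{-2cr}$. We have proved that
\[
X=(P_\infty-z)Y+e^{c|x|}\vA+e^{-c|x|}\ker T^* .
\]
In view of (\ref{step1}), $(P_\infty-z)Y$ has finite codimension in $X$.

Consequently $P_\infty-z$, and with it $P-z$, is semi-Fredholm from $Y$ to $X$ for all $z\in\Omega$. Since $P+s$ is invertible for $s\ge s_1$, the index is zero. The last assertion follows from the analytic Fredholm theorem.
\ef

Lemma \ref{lem-conc}(b) with $\mu=\phi=0$ shows in the same way that $P-z:\vD\to\vH$ is Fredholm of index zero, and that $R(z)$ is meromorphic, for $z\notin[0,+\infty[$. For a gap $]E,E'[$, set
\[
\vO_{\varphi,\beta}=\bC_+\cup\left(\Omega\cap\big(\,]E,E'[\,+\,e^{-2i\varphi}[0,+\infty[\,\big)\right).
\]

\begin{theorem}\label{th-cont}
Let $n\ge1$ and assume (\ref{ass}). Let $]E,E'[$ be a gap and $0<\beta<b$. Then $e^{-\beta|x|}R(z)e^{-\beta|x|}$ extends from $\bC_+$ to
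\[
\bC_+\,\cup\,]E,E'[\,\cup\,\Lambda_E(a,\beta)
\]
as a meromorphic family of bounded operators on $\vH$, with polar parts of finite rank. For each $\varphi\in\,]0,a[$, its poles in $\vO_{\varphi,\beta}$ are exactly the eigenvalues there of $P$ acting on $X_{\varphi,\beta}$, and the rank of the residue equals the algebraic multiplicity.
\end{theorem}
\pf By Theorem \ref{th-fred} and (\ref{incl}), $e^{-\beta|x|}(P_X-z)^{-1}e^{-\beta|x|}$ is meromorphic in $\Omega$. By Theorem \ref{th-sub} it equals $e^{-\beta|x|}R(z)e^{-\beta|x|}$ on $]-\infty,-s_1]$, hence in $\bC_+$. Its residue at an eigenvalue is $-e^{-\beta|x|}\Pi e^{-\beta|x|}$, where $\Pi$ is the Riesz projection of $P_X$. This operator has the same rank as $\Pi$, because $e^{-\beta|x|}\vH$ is dense in $X$.

The sets $\vO_{\varphi,\beta}\setminus\bC_+$ are convex and contain $]E,E'[$. So the intersection of two sets $\vO_{\varphi,\beta}$ is connected, and the continuations obtained for different $\varphi$ agree. It remains to identify the union of these sets. Write a point of the lower half-plane as $z=E+\lambda^2$, with $\arg\lambda=-\varphi_0\in\,]-\f\pi2,0[$. Then
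\[
-\Im z=2(\Im\lambda)^2\cot\varphi_0 .
\]
The line $z+e^{-2i\varphi}\bR$ meets the real axis at $\Re z-|\Im z|\cot2\varphi$, which equals $E$ for $\varphi=\varphi_0$ and increases with $\varphi$. Hence $z\in\vO_{\varphi,\beta}$ implies $\varphi_0<\varphi$ and $|\Im\lambda|<\beta$. Conversely, if $\varphi_0<a$ and $|\Im\lambda|<\beta$, then $z\in\vO_{\varphi,\beta}$ for $\varphi$ slightly larger than $\varphi_0$.
\ef

Letting $\beta\to b$, we see that $R(z)$, as a map from functions compactly supported in $x$ to $L^2_{\rm loc}$, continues meromorphically to $\Lambda_E(a,b)$.

\begin{defn}\label{def-res}
The resonances of $P$ attached to the gap $]E,E'[$ are the poles of this continuation in $]E,E'[\,\cup\,\Lambda_E(a,b)$. The multiplicity of a resonance is the rank of the residue.
\end{defn}

This definition involves neither $\varphi$, nor $\beta$, nor the decomposition (\ref{ass}). The gap has to be specified, because the regions $\Lambda_E(a,b)$ overlap. Since $P$ commutes with complex conjugation, Theorem \ref{th-cont} also shows that the non-real eigenvalues of $P$ in $\vH$ cannot accumulate at a point of a gap.

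\begin{prop}\label{prop-agree}
Suppose that $V$ satisfies the hypotheses of \cite[Definition 3.5]{w2} (dilation), or those of \cite[Definition 4.5]{w2} (distortion, $n=1$), with angle $a\le\f\pi4$. Let $0<\varphi<a$ and $\beta>0$, and let $P(i\varphi)$ be the corresponding deformed operator on $\vH$. Then $P(i\varphi)$ and $P_X$ have the same eigenvalues in $\Omega$, with the same algebraic multiplicities.
\end{prop}
\pf In this proof $U_\theta$ denotes the dilation or the distortion, according to the case. Let $\vG$ be the span of the products of polynomials with the Gaussians $e^{-t(|x|^2+|v|^2)}$, $t>0$. As in the proof of \cite[Proposition 4.4]{w2}, the spaces $U_{\pm i\varphi}\vG$ are dense in $\vH$, and analytic continuation in $\theta$ gives
\[
\w{U_{-i\varphi}f,(P(i\varphi)+s)^{-1}U_{i\varphi}g}=\w{f,R(-s)g},\qquad f,g\in\vG,
\]
for $s$ large. The essential spectrum of $P(i\varphi)$ is $\Sigma_\varphi$ \cite[Sections 3 and 4]{w2}. By Theorem \ref{th-sub} and the connectedness of $\Omega$,
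\[
\w{U_{-i\varphi}f,(P(i\varphi)-z)^{-1}U_{i\varphi}g}=\w{f,(P_X-z)^{-1}g},\qquad z\in\Omega .
\]
Since $\vG$ is dense in $e^{-\beta|x|}\vH$, taking residues shows that the Riesz projections of the two operators have equal ranks.
\ef

\section{Optimality of the domain of continuation}

In this section $F_\infty=0$. Fix $k\in\bN$ and a point $z_0$ of the open lower half-plane, and write
\[
z_0=k+\lambda_0^2,\qquad -\f\pi2<\arg\lambda_0<0,\qquad N=-\Im\lambda_0>0 .
\]
Let $m=n+1$, and let $V_0$ be a smooth real radial function such that
\[
V_0(x)=|x|^{-m}\,\Re\, e^{-2i\lambda_0|x|},\qquad |x|\ge1 .
\]
Then $\na V_0=O(\w x^{-m}e^{-2N|x|})$. Moreover, $e^{-2i\lambda_0r}$ and $e^{2i\bar\lambda_0r}$ are bounded for $|\arg r|\le|\arg\lambda_0|$. So, for real $t$, the potential $tV_0$ satisfies (\ref{ass}) as soon as $b\le N$ or $a\le|\arg\lambda_0|$, that is, for \emph{every} pair $(a,b)$ such that $z_0\notin\Lambda_k(a,b)$. In particular, its resolvent continues to $\Lambda_k(\f\pi2,N)$, which has $z_0$ on its boundary.

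\begin{theorem}\label{th-opt}
For all $n\ge1$, $k\in\bN$ and $z_0$ with $\Im z_0<0$, there exist $f,g\in C_0^\infty(\bR^{2n})$ and arbitrarily small $t>0$ with the following property. For $V=tV_0$, the continuation of $\w{f,R(z)g}$ through $]k,k+1[$ has no meromorphic extension to a neighbourhood of $z_0$.
\end{theorem}

Thus no larger domain of the lower half-plane can replace $\Lambda_k(a,b)$ under assumption (\ref{ass}). We shall find a singularity in the first Born term, and then show that the other terms cannot cancel it for all $t$.

Let $Z=\bC\setminus(]-\infty,k]\cup[k+1,+\infty[)$. For $z\in Z$ and $0\le j\le k$, let $\mu_j=\sqrt{z-j}$ with $\Re\mu_j>0$, and write $\lambda=\mu_k$. For $\Im z\neq0$, the quantity $2(\Im\mu_j)^2=|z-j|-\Re(z-j)$ is strictly increasing in $j$. Hence
\be\label{order}
\Im\lambda<\Im\mu_j<0\qquad\mbox{for }j<k,\ \Im z<0 .
\ee
For $\Re\mu>0$, let
\[
G_\mu(x)=\f i4\Big(\f\mu{2\pi|x|}\Big)^{\f n2-1}H^{(1)}_{\f n2-1}(\mu|x|).
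\]
When $\Im\mu>0$, this is the convolution kernel of $(-\Delta-\mu^2)^{-1}$. Locally uniformly in $\mu$, it is integrable near $0$ and satisfies
\be\label{hankel}
G_\mu(x)=C_n(\mu)|x|^{-\f{n-1}2}e^{i\mu|x|}\left(1+O(|x|^{-1})\right),\qquad |x|\ge1,
\ee
with $C_n(\mu)\ne0$. Let $\vE$ be the domain of $H_0$ in $L^2(\bR^n_v)$. For $\zeta\in\bC^n$, let $\Pi_j^\zeta$ be the projection with kernel $\sum_{|\alpha|=j}\psi_\alpha(v+2i\zeta)\psi_\alpha(v'+2i\zeta)$. For real $\xi$, the spectrum of $H_0+iv\cdot\xi$ consists of the semi-simple eigenvalues $j+\xi^2$, $j\in\bN$, with Riesz projections $\Pi_j^\xi$ (see \cite{w1} and \cite[Section 2]{w2}). The next lemma is a variant of the decomposition of the free resolvent in \cite{w1}.

\begin{lemma}\label{lem-free}
The continuation of $R_0(z)$ from $\bC_+$ to $Z$ is given by
\be\label{free}
R_0(z)g=T_0(z)g+\sum_{j=0}^ke^{3\mu_j^2}\,G_{\mu_j}*K_j*g .
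\ee
Here $T_0(z):\vH\to L^2(\bR^n_x;\vE)$ is holomorphic in $Z$, and $K_j$ is the operator-valued function whose Fourier transform is $e^{-3\xi^2}\Pi_j^\xi$. One has $\|K_j(x)\|_{L^2\to\vE}\le Ce^{-|x|^2/C}$.
\end{lemma}
\pf The function
\[
T_0(z,\xi)=(H_0+iv\cdot\xi-z)^{-1}-\sum_{j=0}^k\f{e^{-3(\xi^2+j-z)}}{\xi^2+j-z}\,\Pi_j^\xi
\]
has only removable singularities for $z\notin[k+1,+\infty[$. It is bounded from $L^2(\bR^n_v)$ to $\vE$, uniformly in $\xi$ and locally uniformly in $z$. For large $|\xi|$ this follows from the fibre version of (\ref{wang}). For $\xi$ near a given point, it follows from the maximum principle on a small circle in $z$ which avoids the poles. This gives (\ref{free}). By a Gaussian integration, the kernel of $K_j(x)$ is a polynomial in $(x,v,v')$ multiplied by $\exp(-\f14(|v|^2+|v'|^2+|x-v-v'|^2))$, and the bound on $K_j$ follows.
\ef

The operator $P_0$ is symmetric for the bilinear form $(f,g)=\int(Sf)\,g\,dxdv$. For $f,g\in C_0^\infty(\bR^{2n})$, $z=k+\lambda^2\in Z$ and $\Im\lambda>-N$, define
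\[
M_1(\lambda)=\left(R_0(z)f,\ \na V_0\cdot\na_vR_0(z)g\right).
\]

\begin{lemma}\label{lem-born}
One can choose $f$ and $g$ so that, for every integer $l>m$, the quantity $\ep^{l-m+1}M_1^{(l)}(\lambda_0+i\ep)$ has a nonzero limit as $\ep\to0^+$.
\end{lemma}
\pf Let $u_g$ be the term $j=k$ in (\ref{free}). By (\ref{order}), $R_0(z)g-u_g$ is holomorphic near $\lambda_0$ with values in $e^{N'|x|}L^2(\bR^n;\vE)$, for some $N'<N$. Since $K_k*g$ has Gaussian decay, (\ref{hankel}) and dominated convergence give
\[
r^{\f{n-1}2}e^{-i\lambda r}u_g(r\omega)\to C_n(\lambda)\,\Pi_k^{\lambda\omega}\,\widehat g(\lambda\omega)\quad\mbox{in }\vE,\qquad r\to\infty,
\]
uniformly in $\omega$ and in $\lambda$ near $\lambda_0$. Here $\widehat g(\zeta)=\int e^{-ix\cdot\zeta}g(x,\cdot)\,dx$. It follows that $M_1(\lambda)-(u_f,\na V_0\cdot\na_vu_g)$ is holomorphic near $\lambda_0$. Passing to polar coordinates we find that, modulo a function holomorphic near $\lambda_0$,
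\be\label{laplace}
M_1(\lambda)\equiv\int_1^\infty r^{-m}\left(e^{2i(\lambda-\lambda_0)r}A_1(r,\lambda)+e^{2i(\lambda+\bar\lambda_0)r}A_2(r,\lambda)\right)dr .
\ee
The functions $A_1$ and $A_2$ are bounded, are holomorphic in $\lambda$ near $\lambda_0$, and converge uniformly as $r\to\infty$. If $f=f_1(x)q(v)$ and $g=g_1(x)q(v)$, then
\[
A_1(\infty,\lambda_0)=-i\lambda_0C_n(\lambda_0)^2\int_{\bS^{n-1}}\gamma(\omega)\widehat f_1(\lambda_0\omega)\widehat g_1(\lambda_0\omega)\,d\omega,
\]
where
\[
\gamma(\omega)=\int(\Pi_k^{\lambda_0\omega}q)(-v)\ \omega\cdot\na_v(\Pi_k^{\lambda_0\omega}q)(v)\,dv .
\]

Let $e_1=(1,0,\dots,0)$. As $\Pi_k^{\lambda_0e_1}$ has finite rank, we can choose $q\in C_0^\infty(\bR^n)$ with $\Pi_k^{\lambda_0e_1}q=\psi_{ke_1}(\cdot+2i\lambda_0e_1)$. A shift of contour then gives $\gamma(e_1)=(-1)^k\Phi'(4i\lambda_0)$, where
\[
\Phi(y)=\int\psi_{ke_1}(v)\psi_{ke_1}(v+ye_1)\,dv=e^{-\f{y^2}8}L_k\Big(\f{y^2}4\Big)
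\]
by the classical formula involving the Laguerre polynomial $L_k$. The function $\Phi$ has $2k$ distinct real zeros and tends to $0$ at $\pm\infty$. By Rolle's theorem, all the zeros of the polynomial $e^{y^2/8}\Phi'(y)$, which has degree $2k+1$, are real. Since $\Re\lambda_0\ne0$, we get $\gamma(e_1)\ne0$. As $\gamma$ is continuous, there is a polynomial $p$ with $\int\gamma(\omega)p(\lambda_0\omega)\,d\omega\ne0$. Taking for $g_1$ a sufficiently concentrated mollifier, and $f_1=p(D_x)g_1$, we obtain $A_1(\infty,\lambda_0)\ne0$.

Now differentiate (\ref{laplace}) $l$ times at $\lambda=\lambda_0+i\ep$ and multiply by $\ep^{l-m+1}$. The terms in which $A_1$ or $A_2$ is differentiated are $O(\ep)$. In the two remaining terms, substitute $r=y/\ep$. The one containing $A_2$ tends to $0$, by dominated convergence and the Riemann-Lebesgue lemma, because $\Re\lambda_0\ne0$. The other one tends to
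\[
(2i)^lA_1(\infty,\lambda_0)\int_0^\infty y^{l-m}e^{-2y}\,dy\neq0 .
\]
\ef

{\bf \noindent Proof of Theorem \ref{th-opt}.} Let $f$ and $g$ be given by Lemma \ref{lem-born}. Since $(f,\cdot)=\w{S\bar f,\cdot}$, we may work with the bilinear form. Let $D_+=\{|\lambda-\lambda_0|<\delta,\ \Im\lambda>-N\}$, with $\delta$ small. Choose a connected open set $Z'$, relatively compact in $Z$, on which $\Im\lambda>-N$, which meets $\bC_+$ and contains $\{k+\lambda^2,\ \lambda\in D_+\}$.

For $z\in Z'$, the kernels $G_{\mu_j}*K_j$ are uniformly $O(e^{N|x|})$. Set $\varpi(x)=\w x^{-\f m2}e^{-N|x|}$. Since $\w x^{-\f m2}\in L^2(\bR^n)$, Lemma \ref{lem-free} and the Cauchy-Schwarz inequality show that $\varpi R_0(z)\varpi:\vH\to L^2(\bR^n;\vE)$ is bounded uniformly in $z\in Z'$. Also $\varpi^{-2}\na V_0\cdot\na_v$ is bounded from $L^2(\bR^n;\vE)$ to $\vH$. For $t_0>0$ small, the Born series
\[
M(t,\lambda)=\sum_{j\ge0}t^j\left(f,\ R_0(z)\left(\na V_0\cdot\na_vR_0(z)\right)^jg\right)
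\]
therefore defines a bounded holomorphic function of $(t,z)$, for complex $|t|<t_0$ and $z\in Z'$. Decreasing $t_0$, we may assume that for real $t$ it equals $(f,R(z)g)$, with $V=tV_0$, on a small disc in $Z'\cap\bC_+$. It is then the continuation of this matrix element. By symmetry and analytic continuation, $\partial_tM(0,\lambda)=M_1(\lambda)$.

We conclude by an argument familiar from the theory of separately analytic functions. Suppose that, for every $t\in[\f{t_0}2,\f{2t_0}3]$, the function $M(t,\cdot)$ extends meromorphically from $D_+$ to a neighbourhood of $\lambda_0$. Being bounded in $D_+$, it is then holomorphic at $\lambda_0$. For each integer $j>\delta^{-1}$, consider the set of those $t$ in this interval for which the extension is holomorphic and bounded by $j$ in $\{|\lambda-\lambda_0|<j^{-1}\}$. These sets are closed by Montel's theorem, and they cover the interval. By Baire's theorem, one of them contains a nontrivial compact interval $I$. Cauchy's inequalities give, for small $\ep$,
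\[
|\partial_\lambda^lM(t,\lambda_0+i\ep)|\le
\begin{cases}
C_l\,\ep^{-l},&|t|<t_0,\\
C_l,&t\in I.
\end{cases}
\]
Let $\nu>0$ be the minimum, on the circle $|t|=\f{t_0}4$, of the harmonic measure of $I$ in the domain $\{|t|<t_0\}\setminus I$. It does not depend on $l$. By the two-constants theorem \cite[Section 4.3]{ra}, $\partial_\lambda^lM(t,\lambda_0+i\ep)=O(\ep^{-(1-\nu)l})$ on this circle. Cauchy's formula in $t$ yields
\[
M_1^{(l)}(\lambda_0+i\ep)=O(\ep^{-(1-\nu)l}).
\]
This contradicts Lemma \ref{lem-born} when $\nu l>m$. As $t_0$ can be taken arbitrarily small, the theorem is proved.
\ef

We end with the limits of these results. When $b=\infty$, every resonance is an eigenvalue in $X_{\varphi,\beta}$ for suitable $\varphi$ and large $\beta$, but we have not constructed a single space corresponding to $\beta=\infty$. Theorem \ref{th-opt} concerns the lower half-plane only. The behaviour of the resolvent at the thresholds, and its continuation across the real axis a second time, are not studied here.

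\end{document}
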